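\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{examples*}{Examples}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Cone}{Cone}
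\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Characteristic varieties and $p$-adic wave front sets]{Characteristic varieties and the wave front sets of $p$-adic Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave front set, Fourier transform, characteristic variety, $p$-adic integration}
\subjclass[2020]{46F10, 14F10, 11S80, 14E18}
\maketitle

\begin{abstract}
Aizenbud and Drinfeld bounded the wave front set of the Fourier transform of an algebraic measure by an isotropic variety which is independent of the local field and is built from a resolution of singularities. We determine the optimal bound for the measures $|P|^s$, where $P$ is a polynomial on an affine space or on a smooth complete intersection. In large residue characteristic, and for all but finitely many positive integers $s$, it is the characteristic variety of the Fourier transform of Bernstein's D-module generated by $P^s$. This variety is an upper bound for every positive integer $s$.

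The lower bound is a case of a theorem on arbitrary algebraic measures. As a consequence, for a nowhere vanishing volume form on a smooth closed subvariety, every bound that holds over the $p$-adic fields also holds over $\R$ and $\C$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results in the non-Archimedean case}
Let $K$ be a number field and $W=\A^n_K$. An \emph{algebraic measure} on $W$ is given by a smooth $K$-variety $X$, a proper map $\phi:X\to W$ and a regular top form $\omega$ on $X$. For each local field $F\supset K$ it defines the measure $\mu_F=\phi_*|\omega|$ on $W(F)$. Its Fourier transform $\hat\mu_F$ depends on a nontrivial additive character $\psi$.

Let $L\subset T^*W^*$ be a closed $K$-subvariety containing the zero section. We call $L$ a \emph{$p$-adic bound} for $\hat\mu$ if
\[
\WF(\hat\mu_F)\subset L(F)
\]
for all $\psi$ and all $p$-adic fields $F\supset K$ of sufficiently large residue characteristic. By \cite[Theorem E]{AD} there is an isotropic bound, valid even for all local fields. It is read off from a resolution of singularities and changes with the resolution. Over $\R$ there is a canonical bound, the characteristic variety of the system of differential equations satisfied by $\hat\mu$. These equations have no meaning for distributions on a $p$-adic space. We show that their characteristic variety nevertheless gives the exact $p$-adic answer.

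Let $X=\{Q_1=\dots=Q_k=0\}\subset W$, where $dQ_1,\dots,dQ_k$ are linearly independent at each point of $X$. We allow $k=0$. Let $\omega_0=dw/dQ$ be the Gelfand--Leray form, and let $P$ be a polynomial that does not vanish identically on any component of $X$. For a positive integer $s$ put
\[
\mu_s=|P^s\omega_0|.
\]
Let $\cM$ be the holonomic module generated by $P^s\delta(Q)$ over the Weyl algebra with coefficients in $K(s)$, where now $s$ is a variable \cite{Ber2}. Let $\hat\cM$ be its Fourier transform. The Lagrangian variety $\Char(\hat\cM)\subset T^*W^*$ turns out to be defined over $K$.

\begin{introtheorem}\label{thm:A}
For all but finitely many positive integers $s$, the smallest $p$-adic bound for $\hat\mu_s$ is the union of $\Char(\hat\cM)$ and the zero section.
\end{introtheorem}

For $P=1$ the measure does not depend on $s$, so there are no exceptions. The theorem implies that the largest Zariski open set on which the transforms $\hat\mu_{s,F}$ are locally constant, for all $\psi$ and all $F$ of large residue characteristic, is the set on which $\hat\cM$ is a vector bundle with connection.

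\begin{examples*}
$ $
\begin{itemize}
\item For $k=0$ the theorem concerns the Fourier transform of $|P|^s$ for an arbitrary nonzero polynomial $P$.
\item Let $X$ be the graph of a polynomial $f$, and $P=1$. Then $\hat\mu(\xi,\eta)$ is the Fourier transform of $\psi(\eta f)$ at $\xi$. By Proposition~\ref{prop:char}, the singular locus of $\hat\cM$ in $\{\eta\ne0\}$ consists of the points for which $-\xi/\eta$ lies in the non-properness set \cite{Jel} of the gradient map of $f$. So for large $p$ the Fourier transform of $\psi(f)$ is locally constant wherever $-\nabla f$ is proper. No larger Zariski open set works for all $\psi(\eta f)$, locally uniformly in $\eta$.
\item One field need not see the whole characteristic variety. If $a$ is not a square in $F$, the conic $w_1^2-aw_2^2=1$ has a compact set of $F$-points, and $\hat\mu_F$ is locally constant everywhere.
\end{itemize}
\end{examples*}

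\subsection{Stronger versions}
Theorem~\ref{thm:A} follows from two more precise statements. The upper bound holds for every exponent, and the primes it excludes do not depend on the coefficients of the equations.

\begin{introtheorem}\label{thm:B}
There is a number $p_0$, depending only on $n$ and on the degrees of $P$ and the $Q_i$, such that
\[
\WF(\hat\mu_{s,F})\subset\Char(\hat\cM)(F)
\]
for all positive integers $s$, all $\psi$, and all $p$-adic fields $F\supset K$ with $p>p_0$.
\end{introtheorem}

The lower bound holds for any algebraic measure $(X,\phi,\omega)$. We may assume that $X$ has pure dimension and that $\omega$ is nonzero on each component. Replacing $X$ by a resolution does not change the measure, so we may also assume that $\dv\omega=\sum a_jD_j$ has strict normal crossings. Define constructible functions on $X(\C)$ and $W(\C)$ by
\begin{equation}\label{eq:alpha}
\alpha_X(x)=\prod_{D_j\ni x}\frac1{1+a_j},\qquad \alpha(w)=\int_{\phi^{-1}(w)}\alpha_X\,d\chi .
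\end{equation}
This is the stringy constructible function of \cite{Alu,dFLNU}. Its characteristic cycle $\CC(\alpha)$ lies in $T^*W=W\times W^*$. Scaling the factor $W$ to zero degenerates it to a cycle
\[
Z(\phi,\omega)=\Cone\CC(\alpha)
\]
of dimension $n$ in $W\times W^*=T^*W^*$; see \S\ref{ss:cones}.

\begin{introtheorem}\label{thm:C}
Let $z$ be a $\bar K$-point of $T^*W^*$, outside the zero section, that lies on exactly one irreducible component of the support of $Z(\phi,\omega)$. Then for every sufficiently large prime $p$ there are a $p$-adic field $F\supset K(z)$ and a character $\psi$ such that $z\in\WF(\hat\mu_F)$. In particular, every $p$-adic bound contains the support of $Z(\phi,\omega)$.
\end{introtheorem}

\begin{remark*}
We prove nothing about small residue characteristic. The upper bound is proved only on complete intersections, and we do not claim that $Z(\phi,\omega)$ gives an upper bound for general $\phi$ and $\omega$.
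\end{remark*}

\subsection{The Archimedean case}
Theorem~\ref{thm:C} transfers regularity from $p$-adic fields to Archimedean ones.

\begin{introtheorem}\label{thm:D}
Let $X\subset W$ be any smooth closed subvariety of pure dimension, let $\omega$ be a nowhere vanishing top form on $X$, and let $\mu=|\omega|$. If $L$ is a $p$-adic bound for $\hat\mu$, then $\WF(\hat\mu_F)\subset L(F)$ for every Archimedean local field $F\supset K$.
\end{introtheorem}

\subsection{Method of the proof and comparison with related results}
Generic smoothness of $\hat\mu_F$ is due to Bernstein \cite{Ber1} in the Archimedean case, and to Hrushovski--Kazhdan \cite{HK} and Cluckers--Loeser \cite{CL1,CL2} in the $p$-adic case. The isotropic bound of \cite{AD} (see also \cite{Dri}) was extended to distributions of class $\cC^{\exp}$ by Aizenbud and Cluckers \cite{AC}, using the framework of \cite{CHLR}. These results give upper bounds that are not compared with any D-module, and the introduction of \cite{AC} singles out the lack of such a link as a basic gap in the $p$-adic theory. On the complex side, singular loci and parts of characteristic cycles of Fourier transforms of regular holonomic modules were computed by Ito and Takeuchi \cite{IT}.

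We compute $\Char(\hat\cM)$ by reduction modulo $p$, using the $p$-supports of Kontsevich \cite{Kon} and Bitoun \cite{Bit}; the relation between their conical limit and the usual support is predicted in \cite[\S2.4]{Kon}. The proof of Theorem~\ref{thm:C} uses the passage from $p$-adic volumes to Euler characteristics of Milnor fibres, which goes back to Denef \cite{Den} and Denef--Loeser \cite{DL}. The proof of Theorem~\ref{thm:B} compares jets with loops, as suggested by the arc-Floer conjecture of \cite{BFLN}. We do not use Floer homology. We use a finite-dimensional reduction in the manner of Conley and Zehnder \cite{CZ}, and cut-off sets of the kind that appear in Tamarkin's work \cite{Tam}.

\subsection{Idea of the proof}
The wave front set of $\hat\mu$ records the integrals of $\psi(\xi\cdot w)\,d\mu$ over large balls that lie far from the origin. The characteristic variety records the behaviour at infinity of the points where the phase is stationary. So we must show that such integrals detect exactly the stationary points over the algebraic closure. These points may be degenerate, clustered or irrational, and the classical stationary phase formula does not apply.

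For the lower bound we perturb the phase by a generic polynomial of degree two. The Euler characteristics of the fibres of the perturbed phase then jump at its critical values. Genericity prevents the boundary of the ball from cancelling the jump, and the jump forces two $p$-adic volumes to differ. For the upper bound we show that, in the absence of stationary points, the constant term of the phase has no vanishing cohomology on the space of jets.

\subsection{Structure of the paper}
Notation and known facts are collected in \S\ref{sec:prel}. In \S\ref{sec:char} we describe $\Char(\hat\cM)$ geometrically. Theorems~\ref{thm:C} and~\ref{thm:B} are proved in \S\ref{sec:C} and \S\ref{sec:B}, independently of each other. Theorems~\ref{thm:A} and~\ref{thm:D} are deduced in \S\ref{sec:AD}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}
We fix embeddings $K\subset\bar\Q\subset\C$. A point of $T^*W^*=W\times W^*$ is written $(x,\xi)$, with $\xi$ the base point and $x$ the covector.

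A non-Archimedean local field $F$ has ring of integers $\cO$, maximal ideal $\m=(\varpi)$ and residue field $\F_q$. We normalize $v(\varpi)=1$ and $|\varpi|=q^{-1}$, extend both to $\bar F$, and give vectors the maximum norm. Changing $\psi$ only rescales $\xi$. So unless stated otherwise, $\psi$ is trivial on $\m$ and nontrivial on $\cO$.

The field of complex Puiseux series in $t$ is denoted by $\cK$, with $v(t)=1$. Complex vectors carry the Hermitian norm. Euler characteristics are taken with compact supports.

\subsection{The wave front set}
We use the definition of \cite[Appendix A]{AD}, which is based on \cite{Hei}. For a measure $\mu$ on $F^n$ and $\rho\in|F^\times|$ put
\[
I(w,\xi,\rho)=\int_{|w'-w|\le\rho}\psi(\xi\cdot w')\,d\mu(w').
\]
Up to a nonzero factor, this is the value at $w$ of the inverse Fourier transform of the restriction of $\hat\mu$ to $\{\xi':|\xi'-\xi|<1/\rho\}$. Hence, for $x_0\neq0$, we have $(x_0,\xi_0)\notin\WF(\hat\mu)$ if and only if there is $\rho$ such that $I(x/u,\xi_0,\rho)=0$ for all $x$ near $x_0$ and all small $u\in F^\times$. The point $(0,\xi_0)$ lies in $\WF(\hat\mu)$ if and only if $\xi_0$ lies in the support of $\hat\mu$.

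\begin{lemma}\label{lem:WF}
If $(x_0,\xi_0)\in\WF(\hat\mu)$, then there are sequences with $I(w_j,\xi_j,\rho_j)\neq0$ and
\[
u_jw_j\to x_0,\qquad \xi_j\to\xi_0,\qquad \rho_j\to\infty,\qquad \rho_j|u_j|\to0 \qquad (u_j\in F^\times).
\]
The converse holds if $x_0\ne0$.
\end{lemma}
\begin{proof}
For the first claim take $\xi_j=\xi_0$ and any $\rho_j\to\infty$, and then choose $w_j$ and $u_j$. For the converse, fix $\rho$. For large $j$, the integral $I(w_j,\xi_j,\rho_j)$ is a linear combination of the integrals $I(w,\xi_0,\rho)$ with $|w-w_j|\le\rho_j$. For these $w$, the points $u_jw$ are close to $x_0$.
\end{proof}

\subsection{Characteristic cycles and asymptotic cones}\label{ss:cones}
Let $\alpha$ be a $\Q$-valued function on $\C^n$ that is constant on the strata $S$ of an algebraic Whitney stratification. Write $N_S$ for the closure of the conormal bundle of $S$, and $\CC(\alpha)=\sum m_S[N_S]$. Our sign convention is $\CC(1_S)=(-1)^{\dim S}[N_S]$ for smooth closed $S$.

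A point $w$ is \emph{critical} for a holomorphic function $G$ if $(w,dG(w))\in\bigcup N_S$. Let $w$ be an isolated critical point, with Milnor fibre $M_w$. The index formula (see \cite{Sch}) says that
\begin{equation}\label{eq:index}
\iota_w(G):=\alpha(w)-\int_{M_w}\alpha\,d\chi
\end{equation}
is the intersection multiplicity of $\CC(\alpha)$ with the graph of $dG$ at $(w,dG(w))$.

For a closed subvariety $N\subset W\times W^*$, let $\tilde N\subset\A^1\times W\times W^*$ be the closure of
\[
\{(u,uw,\xi):u\ne0,\ (w,\xi)\in N\}.
\]
The \emph{asymptotic cone} $\Cone(N)$ is the fibre of $\tilde N$ over $u=0$. For irreducible $N$ we let $\Cone[N]$ be the divisor of $u$ on $\tilde N$. This is an effective cycle with support $\Cone(N)$. We extend the operation to cycles by linearity.

\subsection{Uniformity in the local field}
We use quantifier elimination for algebraically closed valued fields, and the following result; see \cite{Pas}, \cite[\S14.4]{CL1} and \cite[\S9]{CL2}.

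\begin{theorem}\label{thm:unif}
Let $Y_m\subset\cO^N$, $m\ge0$, be a family of sets defined by one formula of the Denef--Pas language, with $m$ a value group variable. There is $D$ such that, for non-Archimedean local fields $F$ of large residue characteristic, the series $\sum_m\vol(Y_m(F))T^m$ depends only on the residue field and is a quotient of polynomials of degree at most $D$.
\end{theorem}

\section{The characteristic variety}\label{sec:char}
In this section $X\subset W$ is any smooth closed subvariety of pure dimension, and $P$ does not vanish identically on any component of $X$.

\subsection{A family of Lagrangians}
Let $\cL\subset W\times W^*\times\A^1$ be the closure of
\begin{equation}\label{eq:L}
\{(w,\xi,\sigma):\ w\in X,\ P(w)\ne0,\ \xi|_{T_wX}=\sigma\,d\log P\}.
\end{equation}
It has pure dimension $n+1$. Write $\cL_\sigma$ for its fibre over $\sigma$. By Ginzburg's theorem \cite[Theorem 3.2]{Gin},
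\begin{equation}\label{eq:Gin}
(-1)^{\dim X}\CC(1_{X\cap\{P\ne0\}})\ \text{ is an effective cycle with support }\cL_0 .
\end{equation}
Let $\cC$ be the closure of $\{(u,uw,\xi,\sigma):u\neq0,\ (w,\xi,\sigma)\in\cL\}$, and put $\Lambda=\Cone(\cL_0)$.

\begin{lemma}\label{lem:cone}
The fibre of $\cC$ over $u=0$ is $\Lambda\times\A^1$. Moreover, $\Cone(\cL_\sigma)=\Lambda$ for every $\sigma$ in every extension of $K$.
\end{lemma}
\begin{proof}
The fibre over $u=0$ has pure dimension $n+1$. Write $x=uw$. On a dense open subset of $\cC$ we have $\xi\cdot dw=\sigma\,d\log P$, and therefore
\[
(\xi\cdot dx)\wedge d\log u=u\,\sigma\,d\log P\wedge d\log u .
\]
Let $D$ be a component of $\{u=0\}$ in the normalization of $\cC$. The right side is regular at the generic point of $D$. The residue of the left side is a nonzero multiple of $(\xi\cdot dx)|_D$. So $\xi\cdot dx$ vanishes on $D$. The image of $D$ in $W\times W^*$ is therefore isotropic, and has dimension at most $n$. It follows that the fibre equals $\Lambda'\times\A^1$, with $\Lambda'$ of pure dimension $n$.

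The hypersurface in $\cC$ obtained by fixing $\sigma$ has pure dimension $n+1$ and meets $\{u=0\}$ in $\Lambda'$. So none of its components lies in $\{u=0\}$, and $\Cone(\cL_\sigma)=\Lambda'$. Taking $\sigma=0$ gives $\Lambda'=\Lambda$.
\end{proof}

Note that $\Lambda$ is stable under homotheties in $x$ and in $\xi$ separately.

\subsection{Reduction modulo $p$}
Let $\cM$ be the direct image, under $X\hookrightarrow W$, of the D-module $(\cO_X[1/P]\otimes K(s))\cdot P^s$. For a complete intersection this is the module of the introduction. The order filtration on the Fourier side is the filtration of the Weyl algebra in which the $w_i$ have degree $1$ and the $\partial/\partial w_i$ have degree $0$.

\begin{proposition}\label{prop:char}
We have $\Char(\hat\cM)=\Lambda$.
\end{proposition}
\begin{proof}
Let $b(s)$ be the monic Bernstein polynomial of $P$ on $X$. Let $R$ be obtained from $\cO_K[s]$ by inverting a sufficiently divisible integer and all the $b(s+j)$, $j\in\mathbb Z$. The formula defining $\cM$, with differential operators without divided powers, gives a model $\cM_R$ that commutes with base change. By Bernstein's functional equation it is finitely generated over the Weyl algebra of $R$.

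Choose a good filtration. By generic freeness, $\gr\cM_R$ becomes free over $R$ after inverting one nonzero element. Let $\mathfrak p$ be a prime of $K$ of large residue characteristic $p$, and let $\mathbf k$ be an algebraic closure of $\F_{\mathfrak p}(s)$. Then the support of $\gr\cM_{\mathbf k}$ is the reduction of $\Char(\hat\cM)$.

The Weyl algebra over $\mathbf k$ is finite over its centre $\mathbf k[w^p,\partial^p]$, and the same is true of their Rees algebras. Identify the spectrum of the centre with $W\times W^*$ by Frobenius. The Rees module of $\cM_{\mathbf k}$ is finite over the Rees algebra of the centre, and it has no torsion with respect to the Rees parameter. Hence the support of $\gr\cM_{\mathbf k}$ is the asymptotic cone of the support of $\cM_{\mathbf k}$ over the centre.

We compute the latter. Since $P^p$ acts injectively, it suffices to work over $P\neq0$. The identification of the centre with functions on the twisted cotangent bundle does not depend on coordinates. Choose local \'etale coordinates $(y,y')$ with $X=\{y'=0\}$, so that the module is $\cO_X[1/P]P^s[\partial_{y'}]$. The $(y_i')^p$ act by zero and the $\partial_{y'_i}^p$ act freely. By Jacobson's formula, $\partial_{y_i}^p$ acts by $(s^p-s)(\partial_{y_i}P/P)^p$. So the support is $\cL_\sigma$, where $\sigma^p=s^p-s$.

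This $\sigma$ is transcendental over $\F_{\mathfrak p}$. The equality $\Cone(\cL_\sigma)=\Lambda$ over $K(\sigma)$, given by Lemma~\ref{lem:cone}, spreads out to almost all $\mathfrak p$. Thus $\Char(\hat\cM)$ and $\Lambda$ have the same reduction at almost all $\mathfrak p$, and they are equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}
Write $z=(x_0,\xi_0)$, with $x_0\ne0$. Fix a Whitney stratification of $W$, defined over $\bar\Q$, on whose strata the function $\alpha$ of \eqref{eq:alpha} is constant. Write $\CC(\alpha)=\sum m_S[N_S]$.

\subsection{A test function}
Choose a symmetric matrix $A$ over $\bar\Q$ such that the affine space
\[
H_A=\{(x,\xi):\xi-\xi_0=A(x-x_0)\}
\]
meets $\bigcup_S\Cone(N_S)$ in finitely many points. A general $A$ will do. Indeed, this union has dimension at most $n$, and passing through a given point with $x\ne x_0$ imposes $n$ independent conditions on $A$.

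The map
\[
\pi:\tilde N_S\to\A^{n+1},\qquad \pi(u,x,\xi)=(u,\ \xi-\xi_0-A(x-x_0)),
\]
is then finite in a complex neighbourhood of $(0,z)$. Its local degree $d_S$ is the intersection multiplicity of $H_A$ with $\Cone[N_S]$ at $z$; we put $d_S=0$ if $z\notin\Cone(N_S)$. By the hypothesis on $z$,
\begin{equation}\label{eq:total}
\sum_S m_Sd_S\ne0 .
\end{equation}
By finiteness there is an integer $M\ge1$ such that $|x-x_0|^M=O(|\pi|)$ on each $\tilde N_S$ near $(0,z)$.

Put $e=2M+2$. Choose $b\in\C^n$ with coordinates algebraically independent over $\bar\Q$. Introduce the coordinate $y=t^ew-x_0$ on $W$, and the function
\begin{equation}\label{eq:G}
G=t^{-e}\bigl(\xi_0\cdot y+\tfrac12\,y\cdot Ay\bigr)+t^{-2}\,b\cdot y .
\end{equation}
Its gradient with respect to $w$ is $\xi_0+Ay+t^{e-2}b$. So the critical points of $G$ with $y$ small correspond to the points of the $\tilde N_S$ near $(0,z)$ that lie over $(t^e,t^{e-2}b)$. For small $t>0$ they are given by finitely many convergent Puiseux series $y_*(t)$, and $v(y_*)\ge2$ by the choice of $e$. By the index formula, the sum of their indices \eqref{eq:index} is $\sum m_Sd_S$.

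Group these critical points according to the class of $G(y_*)$ modulo series of positive valuation. By \eqref{eq:total}, the indices in some group have a nonzero sum $\iota$. Represent its class by $c\in\C[t^{-1/r}]$, for a suitable $r\ge1$. Choose $a\in\C^\times$ such that $c+a$ represents none of the classes.

\subsection{A jump of Euler characteristics}
The next lemma is the only place where $b$ must be generic.

\begin{lemma}\label{lem:generic}
Let $y\in\cK^n$ lie on a stratum $S$, with $v(y)=1$ and $v(G(y)-c)\ge0$. Then there is no $\zeta\in\cK^n$ with $v(\zeta)\ge-1$ such that $dG=\zeta\cdot dy$ on the tangent space to $S$ at $y$.
\end{lemma}
\begin{proof}
Choose derivations $\partial_i$ of $\C$ over $\bar\Q$ with $\partial_ib_j=\delta_{ij}$. Let them act on the coefficients of Puiseux series; they do not decrease valuations. In the coordinate $y$ the strata are defined over $\bar\Q(t)$, so $\partial_iy$ is tangent to $S$. If $\zeta$ exists, then
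\[
\partial_i(G(y))=t^{-2}y_i+\zeta\cdot\partial_iy .
\]
The last term has valuation $\ge0$, so $v(\partial_i(G(y)))=-1$ for some $i$.

Let $y_*$ be a critical point in the class of $c$. The same computation with $\zeta=0$ gives $\partial_i(G(y_*))=t^{-2}y_{*,i}$, which has valuation $\ge0$. This contradicts $v(G(y)-G(y_*))\ge0$.
\end{proof}

For $c'\in\{c,c+a\}$ and $0<t\ll\eps\ll1$ put
\[
\chi(c')=\int_{\{|y|\le\eps t,\ |G-c'|\le\eps\}}\alpha\,d\chi .
\]

\begin{proposition}\label{prop:jump}
We have $\chi(c)-\chi(c+a)=\iota\neq0$.
\end{proposition}
\begin{proof}
Call a point of a stratum $S$ \emph{bad} if $|y|=\eps t$, $|G-c|\le|a|+1$, and the forms $dG$ and $\bar y\cdot dy$ are linearly dependent over $\C$ on the tangent space to $S$. We claim that there are no bad points for $0<t\ll\eps\ll1$.

Otherwise, by semialgebraic choice, there is a semialgebraic family $y(\eps,t)$ of bad points on one stratum, for $\eps$ in an interval and $t$ small. After shrinking the interval, $y(\eps,t)$ is a convergent Puiseux series in $t$ with coefficients analytic in $\eps$ \cite{Paw}. Differentiation in $\eps$ gives
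\[
dG(\partial_\eps y)=O(1),\qquad \re(\bar y\cdot\partial_\eps y)=\eps t^2 .
\]
Hence $dG=\kappa\,\bar y\cdot dy$ on the tangent space, with $\kappa=O(t^{-2})$. For fixed $\eps$, the series $y$ and $\zeta=\kappa\bar y$ contradict Lemma~\ref{lem:generic}. This proves the claim.

Let $B=\{|y|\le\eps t\}$. Over the disc $\{\eta\in\C:|\eta-c|<|a|+1\}$, the sphere $\partial B$ is transversal to the strata, and $G$ is a stratified submersion on $\partial B$. By Thom's isotopy lemma and \eqref{eq:index}, the integral of $\alpha$ over $B\cap G^{-1}(\eta)$ equals a constant plus the sum of the indices of the critical points in this fibre. Now integrate over the closed discs of radius $\eps$ around $c$ and $c+a$, each of which has Euler characteristic $1$. The critical values in the first disc are exactly those in the class of $c$, and the second disc contains none.
\end{proof}

\subsection{From Euler characteristics to volumes}
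Put $t=\tau^r$ and $d=\dim X$, and regard $y$ and $G$ as functions on $X\times\Gm$. Fix $c'\in\{c,c+a\}$. The map
\[
(y/t,\ G-c',\ \tau):X\times\Gm\to\A^{n+1}\times\Gm
\]
is proper. By the theorems of Nagata and Hironaka it extends to a proper map $h:Y\to\A^{n+2}$ with the following properties:
\begin{itemize}
\item $Y$ is smooth, and its open subset $\{\tau\neq0\}$ is $X\times\Gm$;
\item the components of $\{\tau=0\}$, which we call \emph{vertical}, and the closures of the $D_j\times\Gm$, which we call \emph{horizontal}, form a divisor $\bigcup E_i$ with strict normal crossings.
\end{itemize}
Write
\[
\dv\tau=\sum N_iE_i,\qquad \dv(\omega\wedge d\log\tau)=\sum(\nu_i-1)E_i .
\]
For a horizontal component, $N_i=0$ and $\nu_i=1+a_j$.

For a set $I$ of components, let $I_v$ and $I_h$ be its vertical and horizontal parts. Let $\Sigma_I$ be the set of points of $h^{-1}(0)$ that lie on $E_i$ exactly for $i\in I$. If $\Sigma_I$ is nonempty, so is $I_v$. The number $\chi(c')$ is the integral of $\alpha_X$ over the preimage under $h$ of the Milnor fibre of $\tau$ at the origin. So A'Campo's formula \cite{ACa}, applied on the horizontal strata, gives
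\begin{equation}\label{eq:AC}
\chi(c')=\sum_{I:\ I_v=\{i\}}N_i\,\chi(\Sigma_I)\prod_{j\in I_h}\nu_j^{-1}.
\end{equation}

All these data, for both values of $c'$, are defined over a finitely generated $\bar\Q$-subalgebra of $\C$. Specializing at a general $\bar\Q$-point does not change the right side of \eqref{eq:AC}. So from now on we may assume that $b$, $c$, $a$ and the two varieties $Y$ are defined over a number field $K'\supset K(z)$, and that the two sums \eqref{eq:AC} differ.

Let $F\supset K'$ be a $p$-adic field, with $p$ so large that everything has good reduction, $p$ divides no nonzero $N_i$, and $a$ is a unit. For $m\ge1$ substitute $\tau=\varpi^m$ and put
\[
V_{c'}(m)=\mu_F\{w:\ |y|<|t|,\ G-c'\in\m\}.
\]

\begin{lemma}\label{lem:vol}
For every sufficiently large $p$ there is a $p$-adic field $F\supset K'$ such that $V_c(m)\ne V_{c+a}(m)$ for infinitely many $m$.
\end{lemma}
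\begin{proof}
The points of $X(F)$ that contribute to $V_{c'}(m)$ are the $\cO$-points of $Y$ with $\tau=\varpi^m$ whose reduction lies in $h^{-1}(0)$. Over $\Sigma_I$, take the product of the punctured normal bundles of the $E_i$ with $i\in I_v$. Let $U_I$ be its subvariety where the leading term of $\tau$ equals $1$.

Fix the reduction of the point, the valuations $k_i\ge1$ of the local equations of the $E_i$ for $i\in I$, and their angular components. If these are compatible with $\tau=\varpi^m$, the resulting set has measure $q^{-d-\sum k_i\nu_i}$. Summing, as in \cite{Den}, we get
\begin{equation}\label{eq:Denef}
\sum_{m\ge1}V_{c'}(m)T^m=q^{-d}\sum_I\#U_I(\F_q)\prod_{j\in I_h}\frac{q-1}{q^{\nu_j}-1}\prod_{i\in I_v}\frac{q^{-\nu_i}T^{N_i}}{1-q^{-\nu_i}T^{N_i}} .
\end{equation}
We have $\chi(U_I)=N_i\chi(\Sigma_I)$ if $I_v=\{i\}$, and $\chi(U_I)=0$ if $|I_v|\ge2$.

Fix $m_0$ divisible by all the nonzero $N_i$, for both values of $c'$. In the coefficient of $T^{m_0}$, replace $q$ by $1$ and the point counts by Euler characteristics. The result is the sum \eqref{eq:AC}. Therefore, after multiplication by a polynomial in $q$ that does not vanish at $1$, the difference $V_c(m_0)-V_{c+a}(m_0)$ is the number of $\F_q$-points of a virtual variety with nonzero Euler characteristic.

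Fix a prime of $K'$ above a large $p$. By the Grothendieck trace formula, this number of points over the extension of degree $f$ of the residue field has the form $\sum n_\gamma\gamma^f$, where the $\gamma$ are nonzero and $\sum n_\gamma\ne0$. So it is nonzero for some $f$. Let $F$ be the corresponding unramified extension of the completion of $K'$.

The difference of the two series \eqref{eq:Denef} is then a nonzero rational function of $T$ that vanishes at $0$ and is finite at $\infty$. Such a function is not a polynomial.
\end{proof}

\subsection{End of the proof}
Take $F$ as in Lemma~\ref{lem:vol}, with $p$ odd and with $\xi_0$, $A$ and $b$ integral. By Fourier inversion,
\[
V_c(m)-V_{c+a}(m)=\int_{\cO}\bigl(1-\psi(-\lambda a)\bigr)\int_{|y|<|t|}\psi(\lambda(G-c))\,d\mu_F\,d\lambda .
\]
The first factor vanishes for $\lambda\in\m$. So for infinitely many $m$ there is $\lambda_m\in\cO^\times$ with
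\[
\int_{|y|<|t|}\psi(\lambda_mG)\,d\mu_F\neq0 .
\]
Since $e\ge4$, the region $|y|<|t|$ is a finite disjoint union of balls of radius $|t|^{-1}$ in the coordinate $w$. By \eqref{eq:G}, the function $G-\xi_0\cdot w$ is constant modulo $\m$ on each of them. Hence
\[
I(w_m,\lambda_m\xi_0,|t|^{-1})\neq0\quad\text{for some $w_m$ with }|t^ew_m-x_0|<|t|.
\]
Pass to a subsequence along which $\lambda_m\to\lambda\in\cO^\times$. Lemma~\ref{lem:WF}, with $u_m=t^e=\varpi^{rme}$, gives $(x_0,\lambda\xi_0)\in\WF(\hat\mu_F)$. For the character $\psi(\lambda\,\cdot)$ this says that $z\in\WF(\hat\mu_F)$.

The points $z$ allowed in the theorem are Zariski dense in each component of the support other than the zero section. This gives the last assertion. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{Reduction to a vanishing theorem}
Let $g$ be a polynomial over a discretely valued complete field, with normalized valuation $v$. Consider the condition
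\begin{equation}\tag{H}
v(\nabla g(z))\le-2\quad\text{for all $z$ over the algebraic closure with }v(z)\ge-1 .
\end{equation}

\begin{proposition}\label{prop:vanish}
Given $n$ and $d$, there is $p_0$ with the following property. If $F$ has residue characteristic $p>p_0$, and $g\in F[z_1,\dots,z_n]$ has degree at most $d$ and satisfies \textup{(H)}, then $\int_{\cO^n}\psi(g)\,dz=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}, assuming Proposition~\ref{prop:vanish}]
We first show that if $I(w,\xi,\rho)\ne0$ for the measure $\mu_s$, then there is $(w',\xi',\sigma)\in\cL(\bar F)$ with
\begin{equation}\label{eq:near}
|w'-w|\le q\rho,\qquad|\xi'-\xi|<q^2/\rho,\qquad|\sigma|<q^3 .
\end{equation}
On a ball, $|P|^s$ is a uniformly convergent linear combination of indicator functions of sets $\{|P|<\delta\}$, $\delta\in|F^\times|$. So the integral is nonzero with one of these functions in place of $|P|^s$. The map $Q=(Q_i)$ is a submersion along $X$. Hence, for all large $R\in|F^\times|$, that integral is a nonzero multiple of
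\[
\int_{|w_1-w|\le\rho}\int_{|\lambda|\le R}\int_{|\nu|\le1/\delta}\psi\bigl(\xi\cdot w_1+\lambda\cdot Q(w_1)+\nu P(w_1)\bigr)\,d\nu\,d\lambda\,dw_1 .
\]
Rescale the domain to $\cO^{n+k+1}$. By Proposition~\ref{prop:vanish}, condition (H) fails. So there are $w_1,\lambda,\nu$ over $\bar F$ with $|w_1-w|\le q\rho$, $|\nu|\le q/\delta$ and
\[
|P(w_1)|<q^2\delta,\qquad |Q(w_1)|<q^2/R,\qquad |\xi+\lambda\cdot dQ(w_1)+\nu\,dP(w_1)|<q^2/\rho .
\]
Let $R\to\infty$ with the other data fixed. By the Nullstellensatz, the largest $k\times k$ minor of $dQ(w_1)$ is bounded away from zero. So $\lambda$ stays bounded, and by Hensel's lemma the distance from $w_1$ to $X(\bar F)$ tends to zero. For large $R$, choose $w'\in X(\bar F)$ close to $w_1$ with $P(w')\neq0$. Put
\[
\xi'=-\lambda\cdot dQ(w')-\nu\,dP(w'),\qquad\sigma=-\nu P(w').
\]
This point lies in the set \eqref{eq:L} and satisfies \eqref{eq:near}.

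Now let $(x_0,\xi_0)\in\WF(\hat\mu_{s,F})$. By Lemma~\ref{lem:WF} and \eqref{eq:near}, there are points $(u_j,x_j,\xi_j',\sigma_j)\in\cC(\bar F)$ with $u_j\to0$, $(x_j,\xi_j')\to(x_0,\xi_0)$ and $|\sigma_j|<q^3$. Let $\ell(x,\xi)$ be a polynomial that vanishes on $\Lambda$. By Lemma~\ref{lem:cone}, some power of $\ell$ is divisible by $u$ on $\cC$, so $\ell(x_0,\xi_0)=0$. Thus $(x_0,\xi_0)\in\Lambda(F)$, and we conclude by Proposition~\ref{prop:char}.
\end{proof}

\subsection{Reduction to a statement on complex jets}
Let $g\in\C[t,t^{-1}][z_1,\dots,z_n]$ have coefficients of valuation $\ge-m$. Let $J_0\subset(\C[t]/t^{m+1})^n$ be the set of jets $z$ with $g(z)\in\C[[t]]$. Let $\gamma_0:J_0\to\C$ be the constant term of $g(z)$.

\begin{proposition}\label{prop:jets}
If $g$ satisfies \textup{(H)}, then the sheaves $R^i\gamma_{0!}\Q$ are locally constant on $\C$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}, assuming Proposition~\ref{prop:jets}]
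Condition (H) is preserved when $g$ is replaced by $(g-c)/a$, with $c\in F$ and $a\in\cO^\times$. So it suffices to prove that (H) implies the vanishing of
\[
\Delta(g)=\vol\{z\in\cO^n:g(z)\in\m\}-\vol\{z\in\cO^n:g(z)\in1+\m\}.
\]
For then $\vol\{g\in c+\m\}$ depends only on $c$ modulo $\cO$, and the integral is zero.

First fix $m$, and consider fields $\F_q((t))$ and polynomials with coefficients of valuation $\ge-m$. Neither (H) nor $\Delta(g)$ depends on the terms of order greater than $d$ in $t$, so we discard them. Suppose that there are counterexamples $g_j$ over $\F_{q_j}((t))$ with characteristics tending to infinity. Their coefficients generate a finitely generated domain $R$ of characteristic zero in an ultraproduct of the $\F_{q_j}$. They define $g\in R[t,t^{-1}][z]$, and for almost all $j$ there is a map $R\to\F_{q_j}$ that takes $g$ to $g_j$. Embed $R$ in $\C$. By {\L}o\'s's theorem and quantifier elimination, $g$ satisfies (H).

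By Proposition~\ref{prop:jets} and the comparison theorem, the sheaves $R^i\gamma_{0!}\Q_\ell$ on $\A^1_R$ are constant on the geometric generic fibre. After localizing $R$, they are therefore pulled back from $\operatorname{Spec}R$. By the trace formula, the fibres of $\gamma_0$ over $0$ and $1$ have the same number of $\F_{q_j}$-points for almost all $j$. This means that $\Delta(g_j)=0$, a contradiction. So for fixed $m$ the assertion holds over $\F_q((t))$ in large characteristic.

Now let $h_F(m)$ be the integral of $\Delta(\varpi^{-m}g)^2$ over those $g\in\cO[z]$ of degree at most $d$ for which $\varpi^{-m}g$ satisfies (H). By quantifier elimination this set of $g$ is definable. So $h_F(m)$ is an integral linear combination of volumes of definable families. By Theorem~\ref{thm:unif}, for large $p$ the series $\sum h_F(m)T^m$ depends only on the residue field, and is a quotient of polynomials of degree at most some fixed $D$. By the first part, its first $D+1$ coefficients vanish for large $p$. Hence it is zero. Since (H) is an open condition and $\Delta$ is locally constant, $\Delta(g)=0$ for every $g$ that satisfies (H).
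\end{proof}

\subsection{Proof of Proposition~\ref{prop:jets}}

\subsubsection{A Lagrange multiplier}
Add a variable $y$ and put $f=(1+ty)g$. Let $J=(\C[t]/t^{m+1})^{n+1}$, and let $\gamma:J\to\C$ be the constant term of $f$. If $g(z)=\sum g_jt^j$, then
\[
\gamma=g_0+\sum_{j\ge0}y_jg_{-1-j}.
\]
For $z\in J_0$ this is $\gamma_0(z)$. For the other $z$ it is a nonconstant affine function of $y$, so these points contribute constant sheaves to the direct image. It therefore suffices to prove that the $R^i\gamma_!\Q$ are locally constant. From now on $z$ denotes all $n+1$ variables.

\begin{lemma}\label{lem:ineq}
For small $t\in\C^\times$ and $|z|\le|t|^{-1/2}$ we have
\[
|\nabla f|\ge10,\qquad |t\partial_tf|\le\tfrac14|\nabla f|^2 .
\]
\end{lemma}
\begin{proof}
Let $z\in\cK^{n+1}$ with $v(z)\ge-1/2$. By (H) we have $v(\nabla f)\le-2$. Since $\partial_yf=tg$, we have $v(f)\ge v(\nabla f)-1$. The operator $t\,d/dt$ does not decrease valuations, and
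\[
t\partial_tf=t\frac{d}{dt}f(z(t),t)-\nabla f\cdot tz'(t).
\]
Hence $v(t\partial_tf)\ge v(\nabla f)-1>2v(\nabla f)$. If the lemma failed, the curve selection lemma would give a curve with $t\to0$ along which one of the inequalities fails. Reparametrized by $t$, it would be a point of $\cK^{n+1}$ that violates these estimates.
\end{proof}

\subsubsection{Functions on a space of loops}
For $N\ge m$ let $E$ be the space of Laurent polynomials $z=\sum_{|j|\le N}z_jt^j$ with $z_j\in\C^{n+1}$. Write $E=E_+\oplus E_-$, where $E_+$ consists of the terms with $j\ge0$. Then $E_+=J\times H$, where $H$ consists of the terms with $j>m$.

Let $\Gamma(z)$ be the constant term of $f(z(t),t)$. It is the mean value of $f(z(t),t)$ over any circle around $0$, and it restricts to $\gamma$ on $E_+$. For $0<r<1$ and $0\le c\le1$ put
\begin{gather*}
\beta_+=r^{1/2}|z_0|^2+\sum_{j>0}j\,r^{2j}|z_j|^2,\qquad \beta_-=\sum_{j<0}|j|\,r^{2j}|z_j|^2,\\
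\Phi_c=\re\Gamma+(1-c)\beta_-+c(1-\beta_+).
\end{gather*}

\begin{lemma}\label{lem:nocrit}
If $r$ is small and $N$ is large depending on $r$, then no $\Phi_c$ has a critical point in the ellipsoid $B=\{\beta_++\beta_-\le1\}$.
\end{lemma}
\begin{proof}
Let $z\in B$ be critical for $\Phi_c$. On the circle $t=re^{i\theta}$, with its probability measure, write
\[
z(t)=Z(\theta)=\sum Z_je^{ij\theta},\qquad \nabla f(z(t),t)=\xi(\theta)=\sum\xi_je^{ij\theta}.
\]
Since $\partial\Gamma/\partial Z_j=\xi_{-j}$, the equations of a critical point are
\[
\xi_{-j}=2a_j\bar Z_j\qquad(|j|\le N),
\]
where $a_j=cj$ for $j>0$, $a_j=(1-c)j$ for $j<0$, and $a_0=cr^{1/2}$. In particular $|\xi_0|\le2$, and $a_j^2\le ja_j$ for $j\neq0$.

The derivative of $f(z(t),t)$ with respect to $\theta$ has mean value zero. So $\sum jZ_j\cdot\xi_{-j}=2\sum ja_j|Z_j|^2$ is minus the mean value of $t\partial_tf$. Therefore
\begin{equation}\label{eq:energy}
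\sum_{|j|\le N}|\xi_j|^2\le4+2\|t\partial_tf\|_{L^1}.
\end{equation}

Suppose that for a fixed $r$ such points exist with $N$ arbitrarily large. The loops $Z$ satisfy $|Z_0|\le r^{-1/4}$ and $\sum|j||Z_j|^2\le1$. The Sobolev space $H^{1/2}(S^1)$ embeds compactly in $L^k$ for every finite $k$, so a subsequence converges in all these spaces. As $f$ is a polynomial in $z$, we can pass to the limit in \eqref{eq:energy}. We get a loop $Z$ with
\[
|Z_0|\le r^{-1/4},\qquad\|Z-Z_0\|_{L^k}\le C_k,\qquad\|\xi\|_{L^2}^2\le4+2\|t\partial_tf\|_{L^1},
\]
where the $C_k$ do not depend on $r$.

By Chebyshev's inequality, the set $S=\{\theta:|Z(\theta)|>r^{-1/2}\}$ has measure $O(r^k)$ for every $k$. The norm $\|t\partial_tf\|_{L^2}$ is bounded by a fixed power of $1/r$. So the integral of $|t\partial_tf|$ over $S$ tends to zero with $r$. Outside $S$, Lemma~\ref{lem:ineq} applies. Its second inequality gives $\|\xi\|_{L^2}^2\le8+o(1)$, and its first gives $\|\xi\|_{L^2}^2\ge100-o(1)$. This is impossible for small $r$.
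\end{proof}

\begin{lemma}\label{lem:lens}
For $r$ and $N$ as in Lemma~\ref{lem:nocrit} and any $T\in\R$, the set $\cV=\{z\in E:\Phi_0\le T<\Phi_1\}$ satisfies $H_c^*(\cV,\Q)=0$.
\end{lemma}
\begin{proof}
Since $\Phi_1-\Phi_0=1-\beta_+-\beta_-$, the set $\cV$ lies in the compact set $B$. At each point of $B$, the segment from $d\Phi_0$ to $d\Phi_1$ avoids zero. By a partition of unity, there is a vector field near $B$ along which $\Phi_0$ and $\Phi_1$ both have positive derivative. The trajectory of a point of $\cV$ stays in $\cV$ until it reaches $\Phi_0=T$ in forward time, and until it reaches $\Phi_1=T$ in backward time. Both times are finite and depend continuously on the point. So $\cV$ is homeomorphic to $\{\Phi_0=T<\Phi_1\}\times(0,1]$, and $H_c^*((0,1],\Q)=0$.
\end{proof}

\subsubsection{From loops back to jets}
Put $u=\re\gamma$. We claim that for every $T\in\R$,
\begin{equation}\label{eq:strip}
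H_c^*(\{z\in J:T-1<u\le T\},\Q)=0 .
\end{equation}
Let $\kappa$ be a class in this group. It is the extension by zero of a class on $\Omega\cap\{T-1+\eps<u\le T\}$, for some open ball $\Omega\subset J$ and some $\eps>0$. By continuity of cohomology with compact supports, that class is the restriction of a class $\kappa'$ on
\[
\Omega'=\Omega\cap\{T-1+\eps<u\le T+\eta\},
\]
for some $0<\eta<\eps/2$.

If $\beta_-(z_-)\le1$, then $|z_-(t)|\le r/(1-r)$ on the unit circle, whatever $N$ is. We can compute $\Gamma$ on that circle. So we may choose a small $r$, then $N$ as in Lemma~\ref{lem:nocrit}, and then a small open ball $H'\subset H$ around $0$, such that
\[
\beta_+(z_+)<\eps/2,\qquad|\Gamma(z_++z_-)-\gamma(z_+)|<\eta
\]
whenever $z_+\in\Omega\times H'$ and $\beta_-(z_-)\le1$. Consider the open subset
\[
\cV'=\{z\in\cV:\ z_+\in\Omega\times H',\ u(z_+)>T-1+\eps\}
\]
of $\cV$. The two estimates show that
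\[
\cV'=\{z:\ z_+\in\Omega'\times H',\ \beta_-(z_-)\le1,\ \Phi_0(z)\le T\}.
\]
In particular, the projection $\cV'\to\Omega'\times H'$ is proper.

Pull back the product of $\kappa'$ and the orientation class of $H'$ along this projection, and extend it by zero to $\cV$. By Lemma~\ref{lem:lens} the result is zero. Restrict it to the closed subset
\[
\cV\cap E_+=\{u\le T<u+1-\beta_+\},
\]
and extend by zero to $\{T-1<u\le T\}\times H$, in which this subset is open. We have
\[
\cV'\cap E_+=(\Omega\cap\{T-1+\eps<u\le T\})\times H' .
\]
So the class obtained is the product of $\kappa$ and the orientation class of $H$. Hence $\kappa=0$, which proves \eqref{eq:strip}.

Finally, let $\Pi=\{\zeta\in\C:T-1<\re\zeta\le T\}$. For a perverse sheaf $\mathcal P$ on $\C$ with finitely many singular points, $R\Gamma_c(\Pi,\mathcal P)$ is concentrated in degree $0$. Its dimension is the sum of the dimensions of the vanishing cycles of $\mathcal P$ at the points of $\Pi$. Both facts are immediate for skyscraper sheaves and for middle extensions of local systems, and the general case follows by d\'evissage. So by \eqref{eq:strip}, the perverse cohomology sheaves of $R\gamma_!\Q$ have no vanishing cycles. They are therefore shifted local systems. This proves Proposition~\ref{prop:jets}, and with it Theorem~\ref{thm:B}. \qed

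\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:D}}\label{sec:AD}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B} and Proposition~\ref{prop:char}, the union of $\Lambda=\Char(\hat\cM)$ and the zero section is a $p$-adic bound. By Theorem~\ref{thm:C}, it remains to show that for all but finitely many $s$, every component of $\Lambda$ occurs in the cycle $Z_s$ attached to $\mu_s$.

Choose a log resolution of $(X,\{P=0\})$ that is an isomorphism over $P\neq0$. On it, the divisor of $P^s\omega_0$ is $\sum(sn_j+k_j)D_j$, with $n_j>0$ and $k_j\ge0$. So the function $\alpha_s$ defined by \eqref{eq:alpha} is a linear combination of finitely many fixed constructible functions, with coefficients rational in $s$. As $s\to\infty$ it tends to $1_{X\cap\{P\neq0\}}$.

Hence the multiplicities of $Z_s$ are rational functions of $s$ that tend to those of $\Cone\CC(1_{X\cap\{P\ne0\}})$. By \eqref{eq:Gin}, this cycle is effective up to sign, with support $\Cone(\cL_0)=\Lambda$. So the multiplicity of each component of $\Lambda$ in $Z_s$ is a nonzero rational function of $s$, and it has finitely many zeros.
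\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Here $\alpha=1_X$, so $Z(\phi,\omega)$ is supported on the asymptotic cone $\Lambda$ of the conormal bundle of $X$. By Theorem~\ref{thm:C}, $L$ contains $\Lambda$. By Proposition~\ref{prop:char} with $P=1$, we have $\Lambda=\Char(\hat\cM)$, where $\cM$ is the direct image of $\cO_X$.

The corresponding right D-module is generated by $\omega$. The annihilator of this generator is generated by the equations of $X$ and by lifts of the operators $\theta+\dv_\omega\theta$, for vector fields $\theta$ on $X$. These operators also annihilate the tempered distribution $\mu_F$; for $F=\C$ they act as holomorphic operators. So $\hat\mu_F$ is a solution of $\hat\cM$. By microlocal ellipticity, $\WF(\hat\mu_F)\subset\Lambda(F)\subset L(F)$.
\end{proof}

\begin{thebibliography}{dFLNU}

\bibitem[A'C]{ACa} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975).

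\bibitem[AC]{AC} A. Aizenbud, R. Cluckers, \emph{Wave front holonomicity of $\cC^{\exp}$-class distributions on non-archimedean local fields}, Forum Math. Sigma 8 (2020), e35.

\bibitem[AD]{AD} A. Aizenbud, V. Drinfeld, \emph{The wave front set of the Fourier transform of algebraic measures}, Israel J. Math. 207 (2015), 527--580.

\bibitem[Alu]{Alu} P. Aluffi, \emph{Modification systems and integration in their Chow groups}, Selecta Math. 11 (2005).

\bibitem[Ber1]{Ber1} J. Bernstein, \emph{Modules over a ring of differential operators. Study of the fundamental solutions of equations with constant coefficients}, Funct. Anal. Appl. 5 (1971).

\bibitem[Ber2]{Ber2} J. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972).

\bibitem[Bit]{Bit} T. Bitoun, \emph{On the $p$-supports of a holonomic D-module}, Invent. Math. 215 (2019).

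\bibitem[BFLN]{BFLN} N. Budur, J. Fern\'andez de Bobadilla, Q. T. L\^e, H. D. Nguyen, \emph{Cohomology of contact loci}, J. Differential Geom. 120 (2022), 389--409.

\bibitem[CHLR]{CHLR} R. Cluckers, I. Halupczok, F. Loeser, M. Raibaut, \emph{Distributions and wave front sets in the uniform non-archimedean setting}, Trans. London Math. Soc. 5 (2018).

\bibitem[CL1]{CL1} R. Cluckers, F. Loeser, \emph{Constructible motivic functions and motivic integration}, Invent. Math. 173 (2008).

\bibitem[CL2]{CL2} R. Cluckers, F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. 171 (2010).

\bibitem[CZ]{CZ} C. Conley, E. Zehnder, \emph{The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. 73 (1983).

\bibitem[Den]{Den} J. Denef, \emph{Local zeta functions and Euler characteristics}, Duke Math. J. 63 (1991).

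\bibitem[DL]{DL} J. Denef, F. Loeser, \emph{Lefschetz numbers of iterates of the monodromy and truncated arcs}, Topology 41 (2002).

\bibitem[Dri]{Dri} V. Drinfeld, \emph{Fourier transform of algebraic measures}, arXiv:1303.0576.

\bibitem[dFLNU]{dFLNU} T. de Fernex, E. Lupercio, T. Nevins, B. Uribe, \emph{Stringy Chern classes of singular varieties}, Adv. Math. 208 (2007).

\bibitem[Gin]{Gin} V. Ginzburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986).

\bibitem[Hei]{Hei} D. B. Heifetz, \emph{$p$-adic oscillatory integrals and wave front sets}, Pacific J. Math. 116 (1985).

\bibitem[HK]{HK} E. Hrushovski, D. Kazhdan, \emph{Integration in valued fields}, in: Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[IT]{IT} Y. Ito, K. Takeuchi, \emph{On irregularities of Fourier transforms of regular holonomic D-modules}, arXiv:1801.07444.

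\bibitem[Jel]{Jel} Z. Jelonek, \emph{The set of points at which a polynomial map is not proper}, Ann. Polon. Math. 58 (1993).

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Holonomic D-modules and positive characteristic}, Jpn. J. Math. 4 (2009).

\bibitem[Pas]{Pas} J. Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. 399 (1989).

\bibitem[Paw]{Paw} W. Paw{\l}ucki, \emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. 32 (1984).

\bibitem[Sch]{Sch} J. Sch\"urmann, \emph{A general intersection formula for Lagrangian cycles}, Compos. Math. 140 (2004).

\bibitem[Tam]{Tam} D. Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.

\end{thebibliography}

\end{document}
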